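\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{claimN}{Claim}
\renewenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\CC}{\textsc{Colored Clique}}

\title{A Dichotomy for Parameterized Domination\\ in Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Parameterized Domination in Circle Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a \emph{circle graph} are chords of a circle, adjacent when they cross. Bousquet et al.~[\emph{Theory of Computing Systems}, 54(1):45--72, 2014] showed that \DS\ and four of its variants are $W[1]$-hard on these graphs, whereas a dominating tree can be found in polynomial time. We locate the border between these two behaviors. For a class of graphs $\G$, the problem $\G$-\DS\ asks for a dominating set of size at most $k$ that induces a member of $\G$. The following hold in circle graphs.
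\begin{itemize}
\item[$\bullet$] For every decidable class $\G$, the problem is FPT if the circle graphs in $\G$ have bounded rank-width and a bounded number of components. In all other cases it is $W[1]$-complete.
\item[$\bullet$] For each $k$, the best exponent of $n$ in the running time of \DS\ equals that of $k$-\textsc{Clique}, up to an absolute constant factor. This is unconditional. The earlier reduction only reached cliques of size $O(\sqrt{k})$.
\item[$\bullet$] In the tractable case the problem is polynomial whenever $\G$ is definable in monadic second-order logic. This covers connected dominating sets of fixed treewidth and answers a question of Bousquet et al.
\end{itemize}
\textbf{Keywords:} circle graphs; domination; parameterized complexity; dichotomy; rank-width.
\end{abstract}

\section{Introduction}

A graph is a \emph{circle graph} if its vertices can be drawn as chords of a circle so that two vertices are adjacent exactly when their chords cross. Such a drawing can be computed in polynomial time~\cite{Spi}, and we assume that it comes with the input.

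This article is about dominating sets of a prescribed shape. A set $D$ of vertices of a graph $C$ is \emph{dominating} if each vertex outside $D$ is adjacent to a vertex of $D$. For a class of graphs $\G$, the problem $\G$-\DS\ takes $C$ and an integer $k$, and asks for a dominating set $D$ with $|D|\le k$ such that $C[D]$ is isomorphic to a member of $\G$. The class of all graphs gives \DS. The connected graphs, the graphs without isolated vertices, the edgeless graphs and the forests give its \textsc{Connected}, \textsc{Total}, \textsc{Independent} and \textsc{Acyclic} versions. Throughout, the input $C$ is a circle graph on $n$ vertices, so only the circle graphs in $\G$ matter.

The parameter is always $k$. A problem is FPT if it can be solved in time $f(k)n^{O(1)}$ for a computable $f$; see~\cite{FG} for this notion and for the class $W[1]$. For a finer comparison, we define the \emph{exponent} of a problem, with its parameter fixed, as the infimum of the $\alpha\ge1$ for which it can be solved in time $O(n^\alpha)$. We write $\kappa(k)$ for the exponent of $k$-\textsc{Clique} in general graphs. Lower bounds on exponents used to be stated under the Exponential Time Hypothesis. Since a refutation of that hypothesis has been announced~\cite{ETH}, we compare directly with $\kappa$ and assume nothing about its growth.

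We also need \emph{rank-width}~\cite{OS}. Take a subcubic tree whose leaves are the vertices of a graph. Each tree edge splits the vertices in two, and its width is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between the two parts. The rank-width is the minimum, over all such trees, of the largest width of an edge. It is attained on a connected component, and it exceeds the treewidth by at most one~\cite{Oum}.

\paragraph{\textbf{Previous work.}}
Keil~\cite{Kei} established the NP-completeness of \DS\ in circle graphs, and found a polynomial algorithm for dominating cliques. The problem has a $(2+\varepsilon)$-approximation~\cite{DP}, and its restriction to bipartite circle graphs was studied recently in~\cite{ACM}.

The closest work is that of Bousquet, Gon\c{c}alves, Mertzios, Paul, Sau and Thomass\'e~\cite{BGM}. Their main theorem is the $W[1]$-hardness of \DS\ in circle graphs. The reduction encodes a clique of size $t$ with $t(t+1)/2$ chords, so it shows that the exponent is $\Omega(\kappa(\lceil\sqrt{k}\,\rceil))$. It also covers the connected and total versions. For the independent and acyclic versions they use $2t$ chords, but the proofs depend on the constraint imposed on the solution. On the positive side, they find a dominating tree in polynomial time and a dominating copy of a given tree in FPT time. They ask whether their hard problems lie in $W[1]$, and whether the polynomial algorithm extends from trees to connected graphs of fixed treewidth.

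For \DS\ itself, membership in $W[1]$ follows from a general theorem of de~Berg, Kisfaludi-Bak and Woeginger on semi-algebraic intersection graphs~\cite{BKW}. Dominating sets inducing a fixed pattern have been classified for inputs that are general graphs~\cite{DKR}. We know of no such classification for circle graphs.

\paragraph{\textbf{Our contribution.}}
We determine the parameterized complexity of $\G$-\DS\ in circle graphs for every decidable class $\G$.
\begin{itemize}
\item[$\bullet$] If the circle graphs in $\G$ have unboundedly many components or unbounded rank-width, then the problem is $W[1]$-complete (Theorem~\ref{th:complete}). Otherwise it is FPT (Theorem~\ref{th:fpt}). No closure property of $\G$ is needed. This contains all five $W[1]$-hardness results of~\cite{BGM} and answers the first of the two questions above.
\item[$\bullet$] \DS\ and \textsc{Total} \DS\ have exponent $\Theta(\kappa(k))$, as do the independent and acyclic versions (Corollary~\ref{cor:exp}). More generally, finding a dominating copy of a fixed circle graph with $c$ components and rank-width $r$ has exponent $\Omega(\kappa(c))$ and $O(\kappa(c)+r)$ (Corollary~\ref{cor:H}).
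\item[$\bullet$] On the tractable side, the problem is polynomial if $\G$ is definable in monadic second-order logic (Theorem~\ref{th:poly}). This answers the second question.
\end{itemize}
Our reductions reuse several gadgets from~\cite{BGM}: guarded clusters, twin chords that compare two clusters, cycles of inequalities, and chords that represent non-edges. There are two new ingredients. One is a counting argument that keeps the non-edge chords out of \emph{every} small dominating set. The other is a way of drawing a grid of inequality cycles inside an \emph{arbitrary} circle graph of large rank-width.

\paragraph{\textbf{Further research.}}
Our bounds on the exponent match in terms of the number of components, but not in terms of the rank-width. There we only obtain $\Omega(\kappa(\lceil r^{\delta}\rceil))$, for a constant $\delta>0$, against $O(r)$. We also do not know whether \textsc{Connected} \DS\ has exponent $\Theta(\kappa(k))$. Proposition~\ref{pr:conn} shows that this is the same question as for binary constraint satisfaction with $O(k)$ constraints.

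\section{Hardness results}

Section~\ref{sec:comp} treats graphs with many components and Section~\ref{sec:rw} treats graphs of large rank-width. The consequences are drawn in Section~\ref{sec:cons}. Both reductions start from the following $W[1]$-complete problem~\cite{FHRV}.

\begin{center}
\fbox{\parbox{.88\textwidth}{
$t$-\CC\\
\emph{Instance:} A graph $G$ whose vertices form $t$ classes $\{x^i_1,\dots,x^i_m\}$, $1\le i\le t$.\\
\emph{Parameter:} $t$.\\
\emph{Question:} Are there pairwise adjacent vertices $x^1_{j_1},\dots,x^t_{j_t}$?}}
\end{center}

Equivalently, this is a \emph{binary CSP}: there are $t$ variables with $m$ values each, and every constraint involves at most two variables. Its exponent is $\kappa(t)$. The function $\kappa$ is nondecreasing, and merging the variables in groups of $s$ gives
\begin{equation}\label{eq:scale}
\kappa(st)\le 2s\,\kappa(t).
\end{equation}

We cut the circle open and draw chords as pairs of points on a line, all endpoints being distinct. A chord \emph{spans} the points strictly between its endpoints. Two chords cross when one spans exactly one endpoint of the other. A \emph{diagram} of a circle graph is such a drawing, considered up to the order of the endpoints. A chord is \emph{isolated} if it crosses no other chord of the diagram. We write $[q]=\{1,\dots,q\}$.

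The \emph{inner gaps} of a nonempty set $D$ of chords are the open intervals between consecutive endpoints of $D$. The two unbounded intervals together form the \emph{outer gap}. Two gaps are \emph{separated} if some chord of $D$ spans exactly one of them. A gap is \emph{pure} if its two ends belong to the same connected component of $D$.

\begin{lemma}\label{lem:gaps}
Let $D$ be a nonempty set of chords of $C$.
\begin{itemize}
\item[(a)] $D$ is dominating if and only if no chord of $C$ has its endpoints in the same gap of $D$ or in two non-separated gaps.
\item[(b)] A pure gap is separated from all other gaps. In particular, if $D$ is connected, then every chord with endpoints in two different gaps crosses a chord of $D$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) restates the definition. For (b), two distinct gaps cut the circle into two arcs, and each gap has one end in each arc. If the gaps are not separated, no chord of $D$ joins the two arcs. Then no component of $D$ meets both arcs, so neither gap is pure.
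\end{proof}

Let $H$ be a circle graph on $k$ vertices and let $G$ be an instance of $t$-\CC. We say that a circle graph $C$ \emph{encodes $G$ with $H$} if both of the following hold:
\begin{itemize}
\item[$\bullet$] if $G$ has a colored clique, then $C$ has a dominating set inducing $H$;
\item[$\bullet$] if $C$ has a dominating set of size at most $k$, of any shape, then $G$ has a colored clique.
\end{itemize}
Such a graph serves as a reduction to $\G$-\DS\ for all classes $\G$ containing $H$ at once.

The following gadgets are adapted from~\cite{BGM}. A \emph{cluster} of order $q$ is an interval containing \emph{positions} $1,\frac32,2,\dots,q-\frac12,q$ from left to right. A position is a tiny interval that may hold several endpoints. Each cluster has $k+1$ \emph{guards}. These are nested chords drawn just outside it, which span the cluster and no other endpoints except those of its guards.

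Let $A$ and $B$ be consecutive clusters, with $A$ on the left and only endpoints of their guards between them. To \emph{link} $A$ and $B$ is to add, for each $j\in[q-1]$, two non-crossing chords from position $j+\frac12$ of $A$ to position $j+\frac12$ of $B$. We call them \emph{comparison chords} of index $j$, and each is the \emph{twin} of the other.

\begin{lemma}\label{lem:gadget}
Let $D$ be a set of at most $k$ chords.
\begin{itemize}
\item[(a)] If $D$ is dominating, then every cluster contains an endpoint of $D$.
\end{itemize}
Now let $A$ and $B$ be linked, and suppose that $D$ contains none of their guards and has exactly one endpoint in each of them.
\begin{itemize}
\item[(b)] If $D$ is dominating, then it contains no comparison chord between $A$ and $B$.
\item[(c)] Suppose that the two endpoints are at integer positions $x$ in $A$ and $y$ in $B$. If the comparison chords between $A$ and $B$ are dominated, then $x\ge y$. They are dominated if $x=y$, and also if $x>y$ and the two endpoints belong to different chords.
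\end{itemize}
\end{lemma}
\begin{proof}
(a) Some guard of the cluster is not in $D$, and every chord that crosses it has an endpoint in the cluster.

(b) Such a chord would account for both endpoints of $D$ in $A\cup B$. Its twin would be neither in $D$ nor crossed by a chord of $D$.

(c) A comparison chord of index $j$ spans the endpoint in $A$ if and only if $x>j$, and the endpoint in $B$ if and only if $y\le j$. It spans no other endpoint of $D$. If $x<y$, those of index $x$ span neither endpoint. If $x\ge y$, each comparison chord spans at least one, and exactly one when $x=y$.
\end{proof}

\subsection{Hardness for many components}\label{sec:comp}

\begin{theorem}\label{th:comp}
Let $H$ be a circle graph on $k$ vertices with at least $4t$ components. Given an instance $G$ of $t$-\CC, one can construct in time $f(k)m^{O(1)}$ a circle graph $C$ on $O(k^2m^2)$ vertices that encodes $G$ with $H$.
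\end{theorem}
\begin{proof}
Distribute the components of $H$ into $2t$ \emph{groups} $H^1_-,H^1_+,\dots,H^t_-,H^t_+$, each with at least two components. Take a diagram $\Delta$ of $H$ in which the components are drawn side by side, group after group in this order. The groups $H^i_-$ and $H^i_+$ form the $i$-th \emph{section}. We build $C$ as follows.
\begin{itemize}
\item[$\bullet$] Each endpoint of $\Delta$ is replaced by a cluster of order $m$ with its guards, with one exception per section. The last endpoint of $H^i_-$ and the first endpoint of $H^i_+$ are replaced by a common interval $M^i$, which is not a cluster and has no guards. It contains positions
\[
\lambda^i_1,\ v^i_1,\ \rho^i_1,\ \lambda^i_2,\ v^i_2,\ \rho^i_2,\ \dots,\ \lambda^i_m,\ v^i_m,\ \rho^i_m
\]
in this order. For the last endpoint of $H^i_-$, ``position $j$'' means $\lambda^i_j$. For the first endpoint of $H^i_+$, it means $\rho^i_j$.
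\item[$\bullet$] Each chord $e$ of $\Delta$ is replaced by $m$ \emph{candidates} $e_1,\dots,e_m$, where $e_j$ joins the positions $j$ of the two endpoints of $e$.
\item[$\bullet$] Any two consecutive clusters of the same group are linked.
\item[$\bullet$] For each section and each $j\in[m-1]$, a \emph{closing chord} of index $j$ joins position $j+\frac12$ of the first cluster of the section to position $j+\frac12$ of its last cluster.
\item[$\bullet$] For each pair of non-adjacent vertices $x^i_j,x^{i'}_{j'}$ of $G$ with $i\ne i'$, an \emph{outer chord} joins $v^i_j$ to $v^{i'}_{j'}$.
\end{itemize}
There are $O(k^2m^2)$ chords. In the intended solution, the $i$-th section uses a single index $j$ and leaves $v^i_j$ unspanned. The danger is a solution that uses closing or outer chords. Having two components in each group will rule this out.

\begin{claimN}
If $G$ has a colored clique, then $C$ has a dominating set inducing $H$.
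\end{claimN}
\begin{proof}
Let $x^1_{j_1},\dots,x^t_{j_t}$ be the clique. For each chord $e$ of the $i$-th section of $\Delta$, put $e_{j_i}$ in $D$. As $\lambda^i_{j_i}$ precedes $\rho^i_{j_i}$, the diagram of $D$ is $\Delta$.

Each cluster contains exactly one endpoint of $D$, so the guards are dominated. So are the comparison chords, by Lemma~\ref{lem:gadget}(c). If $e$ crosses $e'$ in $\Delta$, then all candidates of $e$ cross the chosen candidate of $e'$. If $e$ is isolated, then its candidates cross each other. Hence all candidates are dominated.

A closing chord spans all endpoints of $D$ in its section except exactly one, which is the first or the last. So it crosses a chord of $D$. Finally, an outer chord represents a non-edge, so one of its ends lies in some $v^i_j$ with $j\ne j_i$. That end is spanned by the chord of $D$ ending at $\lambda^i_{j_i}$ or by the one starting at $\rho^i_{j_i}$. Neither chord spans a point of another section, so the outer chord is dominated.
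\end{proof}

From now on, $D$ is a dominating set of $C$ with $|D|\le k$. The \emph{local chords} of a group are its candidates, its comparison chords and its guards.

\begin{claimN}\label{cl:count}
If a group has $b$ chords in $\Delta$, then $D$ contains exactly $b$ of its local chords. Moreover, $D$ contains no closing chord and no outer chord.
\end{claimN}
\begin{proof}
The numbers $b$ add up to $k$, so it is enough to show that $D$ has at least $b$ local chords in each group. By symmetry, consider a group $H^i_-$, with clusters $A_1,\dots,A_{2b-1}$ from left to right. Only local chords have endpoints in $A_2,\dots,A_{2b-1}$. By Lemma~\ref{lem:gadget}(a), each of these $2b-2$ clusters contains an endpoint of $D$.

Suppose that $D$ has at most $b-1$ local chords in the group. Then all their endpoints lie in $A_2,\dots,A_{2b-1}$, exactly one in each. None of these chords is a guard, and by Lemma~\ref{lem:gadget}(b) none is a comparison chord. So they are all candidates.

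Let $e$ be the chord of $\Delta$ that starts in $A_1$. The group has at least two components, so $e$ does not end in $M^i$. It therefore ends in some $A_s$ with $s\ge2$. The chord of $D$ that meets $A_s$ is then a candidate of $e$ and has an endpoint in $A_1$, a contradiction.
\end{proof}

\begin{claimN}\label{cl:exposed}
For each $i$, some position $v^i_j$ is spanned by no chord of $D$.
\end{claimN}
\begin{proof}
By Claim~\ref{cl:count}, a position $v^i_j$ can only be spanned by a chord of $D$ with an endpoint in $M^i$. A chord ending at $\lambda^i_h$ spans the $v^i_j$ with $j<h$, and a chord starting at $\rho^i_{h'}$ spans those with $j>h'$. If $D$ has no chord of the first kind, take $j=1$. If it has none of the second kind, take $j=m$.

Suppose that it has both kinds. The $b$ local chords that $D$ has in $H^i_-$ have $2b$ endpoints. At least one of them lies in $M^i$, and at least one in each of the $2b-1$ clusters. So there is exactly one in each of these places, and none of the chords is a guard. By Lemma~\ref{lem:gadget}(b) they are all candidates. By Lemma~\ref{lem:gadget}(c), their positions do not increase from one cluster to the next. The same holds in $H^i_+$.

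Let $x$ and $y$ be the positions of $D$ in the first and last cluster of the section. The unique chord ending at some $\lambda^i_h$ starts at position $h$ of a cluster of $H^i_-$, so $h\le x$. Likewise, the unique chord starting at some $\rho^i_{h'}$ satisfies $h'\ge y$. If $x>y$, the closing chord of index $y$ spans all endpoints of $D$ in the section and no others, so it is not dominated. Hence $h\le x\le y\le h'$, and $v^i_h$ is not spanned.
\end{proof}

Choose a position $v^i_{j_i}$ as in Claim~\ref{cl:exposed} for each $i$. An outer chord between two of these positions would not be in $D$ and would cross no chord of $D$. So there is no such chord, and $x^1_{j_1},\dots,x^t_{j_t}$ is a clique.
\end{proof}

\subsection{Hardness for large rank-width}\label{sec:rw}

We first isolate what clusters can express on a given diagram $\Delta$. A \emph{line edge} of $\Delta$ is a pair of consecutive endpoints. An \emph{order system} on $\Delta$ has a variable $z_p\in[q]$ for each endpoint $p$, and two kinds of constraints:
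\begin{itemize}
\item[$\bullet$] for each chord $pp'$, a constraint $(z_p,z_{p'})\in R_{pp'}$, where $R_{pp'}\subseteq[q]^2$ is arbitrary;
\item[$\bullet$] for some line edges $pp'$ with $p<p'$, called \emph{active}, the constraint $z_p\ge z_{p'}$.
\end{itemize}
We require that an isolated chord has the relation $\{(1,1)\}$ and meets no active edge.

\begin{lemma}\label{lem:order}
Given an order system on a diagram $\Delta$ with $k$ chords, one can construct in polynomial time a circle graph $C$ on $O(k^2q^2)$ vertices with the following properties. If the system has a solution, then $C$ has a dominating set with diagram $\Delta$. If $C$ has a dominating set of size at most $k$, then the system has a solution.
\end{lemma}
\begin{proof}
Replace each endpoint by a cluster of order $q$ with its guards. For each chord $pp'$ and each $(x,y)\in R_{pp'}$, add a \emph{candidate} from position $x$ of $p$ to position $y$ of $p'$. Link the two clusters of each active edge.

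A solution selects one candidate per chord, and these dominate the guards. They dominate the candidates, because an isolated chord has only one candidate, and all candidates of any other chord cross a selected one. The ends of an active edge belong to different chords, so Lemma~\ref{lem:gadget}(c) takes care of the comparison chords.

Conversely, a dominating set of size at most $k$ meets all $2k$ clusters. So it contains no guard and has exactly one endpoint in each cluster. By Lemma~\ref{lem:gadget}(b) it consists of candidates, and by Lemma~\ref{lem:gadget}(c) their positions form a solution.
\end{proof}

Let $\Gamma(\Delta)$ be the graph on the endpoints of $\Delta$ whose edges are the chords and the line edges. It consists of a path and a perfect matching. The \emph{tour graph} of $\Delta$ is obtained from $\Gamma(\Delta)$ by joining the first endpoint to the last and contracting all chords. It is a $4$-regular multigraph whose vertices are the chords and whose edges are the gaps. We use two known results.

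\begin{lemma}[Barabash et al.~{\cite[Lemma 70]{BGMMW}}]\label{lem:tour}
If a circle graph has rank-width $r$ and one of its tour graphs has treewidth $\tau$, then $(\tau-5)/48\le r\le2\tau+1$.
\end{lemma}

\begin{lemma}[\cite{CC,RST}]\label{lem:grid}
There is a constant $a_0$ such that, for $N\ge2$, every graph of treewidth at least $N^{a_0}$ contains every planar graph on at most $N$ vertices as a minor.
\end{lemma}

A minor of maximum degree three is also contained as a subdivision. Chords and line edges behave differently in an order system, so we need to control where the chords of this subdivision lie.

\begin{lemma}\label{lem:rotate}
Let $W$ be a planar graph on $N$ vertices with maximum degree three, and let one incident edge be \emph{designated} at each vertex of degree three. If $\Gamma(\Delta)$ has treewidth at least $(13N)^{a_0}$, then it contains a subdivision of $W$ with the following property. At each vertex of degree three, the path of the designated edge starts with a chord and has more than one edge.
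\end{lemma}
\begin{proof}
Fix a plane drawing of $W$, and modify it around each vertex $u$ of degree three as follows, with indices taken modulo $3$. Surround $u$ by an inner hexagon $a_1a'_1a_2a'_2a_3a'_3$ and an outer hexagon $b_1b'_1b_2b'_2b_3b'_3$. Add the edges $ua_i$ and $a'_ib_i$. Detach the three original edges from $u$ and attach them, in their cyclic order, to $b'_1,b'_2,b'_3$.

The resulting graph $W'$ is planar, has maximum degree three, and has at most $13N$ vertices. By Lemma~\ref{lem:grid}, $\Gamma(\Delta)$ contains a subdivision of $W'$. The image of $u$ uses all three of its edges in $\Gamma(\Delta)$, and one of them is a chord. So for some $i_0$, the path of $ua_{i_0}$ starts with a chord.

Each of the three families
\[
(u\,a_i\,a'_i\,b_i\,b'_i)_{i},\qquad (u\,a_i\,a'_i\,b_i\,b'_{i-1})_{i},\qquad (u\,a_i\,a'_{i-1}\,b_{i-1}\,b'_{i-2})_{i}
\]
consists of three paths from $u$ to $\{b'_1,b'_2,b'_3\}$ that share only $u$. In one of the families, the path through $a_{i_0}$ arrives at the designated edge. Keep that family and discard the rest of the gadget. Doing so at every $u$ leaves the required subdivision of $W$.
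\end{proof}

\begin{theorem}\label{th:rw}
There is a constant $a$ such that the following holds. Let $t\ge2$, and let $H$ be a circle graph on $k$ vertices with rank-width at least $t^a$. Given an instance $G$ of $t$-\CC, one can construct in time $f(k)m^{O(1)}$ a circle graph $C$ on $O(k^2m^4)$ vertices that encodes $G$ with $H$.
\end{theorem}
\begin{proof}
We use the grid formulation of \textsc{Clique} due to Marx~\cite{Mar}. For $i,j\in[t]$, define $S_{ij}\subseteq[m]^2$ by
\[
S_{ii}=\{(g,g):g\in[m]\},\qquad S_{ij}=\{(g,h):x^i_gx^j_h\in E(G)\}\quad(i\ne j).
\]
A \emph{tiling} chooses a pair from each $S_{ij}$ so that the first coordinate depends only on $i$ and the second only on $j$. The diagonal sets force the choices for row $i$ and column $i$ to agree. Hence a tiling exists if and only if $G$ has a colored clique.

Let $W$ consist of a $t\times t$ array of disjoint $8$-cycles $Z_{ij}$, where any two horizontally or vertically neighboring cycles are joined by two edges. We choose these joining edges pairwise disjoint and so that $W$ is planar, and we designate each of them at both its ends.

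Let $\Delta_0$ be a diagram of a component of $H$ with rank-width at least $t^a$. It has no isolated chord. Its tour graph has treewidth at most $\mathrm{tw}(\Gamma(\Delta_0))+1$, so Lemma~\ref{lem:tour} gives $\mathrm{tw}(\Gamma(\Delta_0))\ge(t^a-3)/2$. For $a$ large enough, Lemma~\ref{lem:rotate} applies to $W$, and the subdivision can be found by brute force in time depending only on $k$. Thus $\Gamma(\Delta_0)$ contains disjoint cycles, still called $Z_{ij}$, and two \emph{connecting paths} between any two neighboring cycles. Each connecting path starts and ends with a chord, and these two chords are distinct.

Extend $\Delta_0$ to a diagram $\Delta$ of $H$ by drawing the other components to its right. Put $q=m^2$ and identify $[m]^2$ with $[q]$ by any bijection. We define an order system on $\Delta$.

Orient each cycle, and orient the two connecting paths between neighboring cycles in opposite directions. Deleting the chords from the cycles and the connecting paths leaves oriented paths made of line edges, which we call \emph{segments}. The chords form a matching, so each vertex of a cycle and each inner vertex of a connecting path lies in exactly one segment. For such a vertex $p$, put $y_p=z_p$ if its segment runs from left to right, and $y_p=q+1-z_p$ otherwise. The constraints are the following.
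\begin{itemize}
\item[$\bullet$] The active edges are the edges of the segments. Their constraints say exactly that $y$ does not increase along a segment, in the direction of its orientation.
\item[$\bullet$] A chord $pp'$ of the cycle $Z_{ij}$ requires $y_p=y_{p'}\in S_{ij}$.
\item[$\bullet$] Let $pp'$ be the first or last chord of a connecting path, with $p$ on a cycle. It requires $y_{p'}$ to be the first coordinate of the pair $y_p$ if the two cycles are in the same row, and the second coordinate if they are in the same column.
\item[$\bullet$] Any other chord $pp'$ of a connecting path requires $y_p=y_{p'}$.
\item[$\bullet$] The remaining chords of $\Delta_0$ get the relation $[q]^2$, and the chords outside $\Delta_0$ get $\{(1,1)\}$.
\end{itemize}

\begin{claimN}
The order system has a solution if and only if there is a tiling.
\end{claimN}
\begin{proof}
Given a tiling, let $y$ be the chosen pair on each cycle, and the shared coordinate on the inner vertices of each connecting path. Set all other variables to $1$. This satisfies every constraint.

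Conversely, consider a solution. The value $y$ never increases around $Z_{ij}$, so it is constant there. The line edges form a path, so $Z_{ij}$ contains a chord, and the constant belongs to $S_{ij}$. A connecting path oriented from $Z$ to $Z'$ shows that the relevant coordinate on $Z$ is at least the one on $Z'$. The opposite path gives the reverse inequality. So the constants form a tiling.
\end{proof}

Applying Lemma~\ref{lem:order} to this system gives $C$.
\end{proof}

\subsection{Completeness and exponents}\label{sec:cons}

A \emph{placement} of a diagram in $C$ maps its endpoints to endpoints of $C$, preserving their order and sending chords to chords.

\begin{theorem}\label{th:complete}
For every decidable class $\G$, the problem $\G$-\DS\ in circle graphs is in $W[1]$. It is $W[1]$-complete if the circle graphs in $\G$ have unbounded rank-width or an unbounded number of components.
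\end{theorem}
\begin{proof}
For hardness, take an instance $G$ of $t$-\CC\ with $t\ge2$. Enumerate circle graphs until a member $H$ of $\G$ appears that has at least $4t$ components or rank-width at least $t^a$. Then $k=|V(H)|$ is a computable function of $t$. Theorem~\ref{th:comp} or Theorem~\ref{th:rw} gives a graph $C$ that encodes $G$ with $H$, and $(C,k)$ is an instance equivalent to $G$.

For membership, list the diagrams $\Delta$ with at most $k$ chords whose graph is in $\G$. For each of them, introduce one variable per gap. Its value is the pair of images of the two ends of the gap, so there are $O(n^2)$ values. By Lemma~\ref{lem:gaps}(a), an assignment describes a dominating placement of $\Delta$ exactly when the following hold:
\begin{itemize}
\item[$\bullet$] consecutive gaps agree on their common end;
\item[$\bullet$] the two ends of each inner gap are mapped in increasing order;
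\item[$\bullet$] each chord of $\Delta$ is mapped to a chord of $C$;
\item[$\bullet$] no chord of $C$ lies within one gap or joins two non-separated gaps.
\end{itemize}
Each condition involves at most two variables. We obtain an instance of \CC, which we pad to $2k$ colors with universal vertices. The disjoint union of these instances over all $\Delta$ has $f(k)n^2$ vertices and is equivalent to $(C,k)$.
\end{proof}

Besides the five problems of~\cite{BGM}, the theorem applies for instance to dominating sets whose induced graph has a perfect matching. It also applies to connected bipartite dominating sets, because bipartite permutation graphs are circle graphs and have unbounded clique-width~\cite{BL}, hence unbounded rank-width~\cite{OS}.

\begin{corollary}\label{cor:exp}
In circle graphs, \DS\ and its \textsc{Total}, \textsc{Independent} and \textsc{Acyclic} versions have exponent $\Theta(\kappa(k))$, with absolute constants.
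\end{corollary}
\begin{proof}
The membership part of Theorem~\ref{th:complete} gives exponent $O(\kappa(2k))$. For the lower bound we may assume $k\ge8$. Let $H$ be the edgeless graph on $k$ vertices. For the total version, take instead a matching on $k$ vertices, with one edge replaced by a three-vertex path if $k$ is odd. In both cases $H$ has at least $\lfloor k/2\rfloor$ components, so Theorem~\ref{th:comp} gives exponent $\Omega(\kappa(\lfloor k/8\rfloor))$. We conclude by~(\ref{eq:scale}).
\end{proof}

The reductions are uniform in $k$. So each of these four problems has an $f(k)n^{o(k)}$ algorithm if and only if \textsc{Clique} has one. The connected version corresponds in the same way to sparse constraint satisfaction. The second half of the next proof is the construction of~\cite{BGM}, applied to an arbitrary constraint graph.

\begin{proposition}\label{pr:conn}
An instance of \textsc{Connected} \DS\ in circle graphs is a disjunction of $f(k)$ binary CSPs with $n$ values and at most $2k$ constraints. Conversely, consider a binary CSP with $q$ values, $s\ge1$ constraints, each on two distinct variables, and a connected constraint graph. It reduces to \textsc{Connected} \DS\ with $k\le2s+1$ in a circle graph on $O(s^2q^2)$ vertices.
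\end{proposition}
\begin{proof}
For each connected diagram with at most $k$ chords, take its chords as variables and the chords of $C$ as values. By Lemma~\ref{lem:gaps}, one constraint per gap suffices. It says that the ends of the gap are in the right order and that no chord of $C$ lies in the gap.

For the converse, draw one chord per variable, side by side. For each constraint, add a chord with one endpoint under each of its two variable chords. This diagram is connected and has at most $2s+1$ chords. Give the variable chords the equality relation and the other chords the relations of their constraints. Activate all line edges under a variable chord, including the two that meet its endpoints. These inequalities force a single value under each variable chord, so Lemma~\ref{lem:order} finishes the proof.
\end{proof}

\section{Polynomial and FPT algorithms}

We now show that many components and large rank-width are the only obstacles. Section~\ref{sec:poly} gives a polynomial algorithm for definable classes. Section~\ref{sec:fpt} treats arbitrary classes and sharpens the exponent.

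Both rely on the way components sit in a diagram. The \emph{hull} of a component is the closed interval from its first endpoint to its last. By Lemma~\ref{lem:gaps}(b), each component lies within a single gap of any other component. Therefore two components either have disjoint hulls, or one lies in an inner gap of the other.

\subsection{Polynomial algorithm for definable classes}\label{sec:poly}

We write MSO for monadic second-order logic. The \emph{$d$-type} of a structure is the set of MSO sentences of quantifier rank at most $d$ that it satisfies. For a fixed signature there are finitely many $d$-types. We use the standard composition theorem~\cite{Mak}: the $d$-type of a disjoint union is determined by the $d$-types of its parts, and the $d$-type after a quantifier-free redefinition of the relations is determined by the $d$-type before it.

\begin{theorem}\label{th:poly}
Let $\G$ be an MSO-definable class whose circle graphs have at most $c$ components and rank-width at most $r$. Then $\G$-\DS\ can be solved in time $n^{O(c+r)}$ in circle graphs.
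\end{theorem}
\begin{proof}
A \emph{piece} is a pair $(X,\I)$, where $X$ is a nonempty set of chords of $C$ and $\I$ is a left-to-right list of disjoint closed intervals, possibly single points, such that:
\begin{itemize}
\item[$\bullet$] the intervals cover all endpoints of $X$, and their ends are endpoints of $X$;
\item[$\bullet$] no chord of $C$ lies in a gap of $X$ that is contained in one of the intervals.
\end{itemize}
Gaps contained in an interval of $\I$ are called \emph{covered}.

Two pieces $(X',\I')$ and $(X'',\I'')$ whose intervals are pairwise disjoint can be \emph{merged}. We take $X'\cup X''$, sort all the intervals, and replace some runs of consecutive intervals by their convex hulls. This is allowed if no newly covered gap contains a chord of $C$, a condition that depends only on the intervals. A piece is \emph{$w$-constructible} if it is obtained by merges from pieces with a single chord, and every piece involved has at most $w$ intervals.

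\begin{claimN}\label{cl:constr}
There is $w=O(c+r)$ with the following property. If $D$ is dominating and $C[D]\in\G$, then $D$ is the chord set of a $w$-constructible piece whose covered gaps are all pure.
\end{claimN}
\begin{proof}
By the nesting of components, an inner gap of $D$ that is not pure follows the last endpoint of a component or precedes the first endpoint of a component. So there are at most $2c$ such gaps.

Let $F$ be the multigraph on $D$ whose edges are the pure inner gaps. It is a subgraph of the disjoint union of the tour graphs of the components of $D$. Hence it has maximum degree at most $4$ and, by Lemma~\ref{lem:tour}, treewidth $\tau\le48r+5$. Take a rooted tree decomposition of width $\tau$ in which every node has at most two children and every vertex of $F$ is assigned to its own leaf, whose bag contains it. Let $X$ be the set of vertices assigned below some node. Each edge of $F$ leaving $X$ has an end in the bag of that node, so there are at most $4(\tau+1)$ such edges.

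If $X$ is nonempty, let $\I_X$ consist of the hulls of the maximal runs of consecutive endpoints of $D$ that belong to $X$ and are joined by pure gaps. Every run but the last is followed by a gap that is not pure or by an edge of $F$ leaving $X$. So $|\I_X|\le 2c+4(\tau+1)+1$, and we let $w$ be this bound for $\tau=48r+5$. The covered gaps are gaps of the dominating set $D$, so they contain no chord and $(X,\I_X)$ is a piece. The piece of a node either equals that of a child or is a merge of the pieces of its two children. The root gives the required piece.
\end{proof}

View a piece with at most $w$ intervals as a structure on the endpoints of $X$. Its relations are the order, the chord relation, and one unary predicate per interval. Crossing is first-order definable in this structure. So each of the following statements is expressed by an MSO sentence:
\begin{itemize}
\item[$\bullet$] $C[X]\in\G$;
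\item[$\bullet$] all covered gaps are pure;
\item[$\bullet$] the $i$-th and $j$-th uncovered gaps are separated, for given $i,j\le w$.
\end{itemize}
Let $d$ bound the quantifier ranks of these sentences. The structure of a merge arises from the disjoint union of the two structures by a quantifier-free redefinition. This redefinition depends only on how the intervals interleave and which of them are joined. Thus the $d$-type of a merge is given by a finite table.

By dynamic programming on $|X|$, we compute all triples $(\I,\theta,|X|)$ such that $(X,\I)$ is a $w$-constructible piece of $d$-type $\theta$. There are $n^{O(w)}$ possible triples, so this takes time $n^{O(w)}$.

Consider a triple whose type says that $C[X]\in\G$ and that all covered gaps are pure. The covered gaps contain no chord, and by Lemma~\ref{lem:gaps}(b) they are separated from all other gaps. So by Lemma~\ref{lem:gaps}(a), $X$ is dominating if and only if no chord of $C$ lies in one uncovered gap or joins two non-separated uncovered gaps. This can be tested from $\I$ and $\theta$. We accept if some such triple with $|X|\le k$ passes the test. By Claim~\ref{cl:constr}, no solution is missed.
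\end{proof}

\begin{corollary}
Let $\mathcal M$ be a minor-closed class other than the class of all graphs, for instance the graphs of treewidth at most a fixed $\tau$ or the planar graphs. In circle graphs, one can compute in polynomial time the minimum size of a connected dominating set that induces a member of $\mathcal M$.
\end{corollary}
\begin{proof}
The class $\mathcal M$ is defined by finitely many excluded minors~\cite{RS}, so its connected members form an MSO-definable class. Circle graphs that exclude a fixed minor have bounded treewidth~\cite{HIMW}, and hence bounded rank-width.
\end{proof}

\subsection{FPT algorithm for a given graph}\label{sec:fpt}

\begin{theorem}\label{th:fpt}
Let $H$ be a circle graph on $k$ vertices with $c$ components and rank-width $r$. Given $H$ and $C$, one can decide in time $f(k)n^{O(c+r)}$ whether $C$ has a dominating set inducing $H$. For fixed $H$, this problem has exponent $O(\kappa(c)+r)$.

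Consequently, $\G$-\DS\ is FPT in circle graphs for every decidable class $\G$ whose circle graphs have bounded rank-width and a bounded number of components.
\end{theorem}
\begin{proof}
We try each diagram $\Delta$ of $H$ and look for a dominating placement. Number the endpoints of $C$ from $1$ to $2n$. For a component $K$ of $\Delta$, let $\Delta_K$ consist of the chords of $\Delta$ in the hull of $K$. For an inner gap $g$ of $K$, let $\Delta_g$ consist of the chords of $\Delta$ lying in $g$. For $p<p'$, define two Boolean values.
\begin{itemize}
\item[$\bullet$] $\alpha_K(p,p')$ is true if $\Delta_K$ has a placement with first endpoint $p$ and last endpoint $p'$ that dominates all chords of $C$ with at least one endpoint in $[p,p']$.
\item[$\bullet$] $\beta_g(p,p')$ is true if $\Delta_g$ has a placement inside $]p,p'[$ that dominates all chords of $C$ with both endpoints in $]p,p'[$.
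\end{itemize}
We also allow $g$ to be the whole line, with $\Delta_g=\Delta$. The answer is then $\beta_g(0,2n+1)$. We compute the tables from the innermost components outwards.

\begin{claimN}\label{cl:alpha}
$\alpha_K(p,p')$ is true if and only if $K$ has a placement from $p$ to $p'$ such that $\beta_g$ is true on the image of each inner gap $g$ of $K$.
\end{claimN}
\begin{proof}
Fix a placement of $K$ from $p$ to $p'$, and consider a chord of $C$ outside it with an endpoint in $[p,p']$. If its endpoints are in different gaps of the placed $K$, it is dominated by Lemma~\ref{lem:gaps}(b). Otherwise it lies in the image of an inner gap $g$, and only the placement of $\Delta_g$ can dominate it. The placements in different gaps can be chosen independently.
\end{proof}

The condition of Claim~\ref{cl:alpha} is a binary CSP whose variables are the chords of $K$, with $n$ values each. Its constraint graph is contained in the tour graph of $K$, which has treewidth at most $48r+5$ by Lemma~\ref{lem:tour}. Dynamic programming on a tree decomposition~\cite{Fre} solves it in time $f(k)n^{O(r+1)}$.

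\begin{claimN}\label{cl:beta}
Let $K_1,\dots,K_s$ be the outermost components of $\Delta_g$, from left to right. Then $\beta_g(p,p')$ is true if and only if there are points $p<p_1<p'_1<\dots<p_s<p'_s<p'$ such that each $\alpha_{K_i}(p_i,p'_i)$ is true and no chord of $C$ has both endpoints in
\[
U=\;]p,p_1[\;\cup\;]p'_1,p_2[\;\cup\dots\cup\;]p'_s,p'[.
\]
For $s=0$ we read $U=\;]p,p'[$.
\end{claimN}
\begin{proof}
The condition is sufficient, since every chord inside $]p,p'[$ then has an endpoint in some $[p_i,p'_i]$.

Conversely, take a placement witnessing $\beta_g(p,p')$, and let $[p_i,p'_i]$ be the image of the hull of $K_i$. No placed chord spans a point of $U$, so a chord with both endpoints in $U$ would not be dominated. A chord with exactly one endpoint in $[p_i,p'_i]$ crosses the placed $K_i$, by Lemma~\ref{lem:gaps}(b). A chord with both endpoints there is dominated, and only the placement of $\Delta_{K_i}$ can dominate it. So $\alpha_{K_i}(p_i,p'_i)$ is true.
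\end{proof}

Take the $s+1\le c+1$ intervals forming $U$ as variables, with $O(n^2)$ values each. All conditions of Claim~\ref{cl:beta} then involve at most two variables. So $\beta_g(p,p')$ is an instance of \CC\ with at most $c+1$ colors and $O(cn^2)$ vertices. It can be solved by brute force in time $n^{O(c)}$, and it has exponent $O(\kappa(c))$ by~(\ref{eq:scale}).

There are $O(kn^2)$ table entries per diagram, which gives both bounds. For a class $\G$, run the algorithm on every circle graph in $\G$ with at most $k$ vertices.
\end{proof}

Theorems~\ref{th:complete} and~\ref{th:fpt} together form the announced dichotomy. Combining Theorems~\ref{th:comp}, \ref{th:rw} and~\ref{th:fpt} with~(\ref{eq:scale}) gives its quantitative form.

\begin{corollary}\label{cor:H}
Let $H$ be a circle graph with $c$ components and rank-width $r$, and let $a$ be the constant of Theorem~\ref{th:rw}. The exponent of finding a dominating set that induces $H$ in a circle graph is
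\[
\Omega\bigl(\kappa(c)+\kappa(1+\lfloor r^{1/a}\rfloor)\bigr)\qquad\text{and}\qquad O\bigl(\kappa(c)+r\bigr),
\]
with absolute constants. In particular, it is $\Theta(\kappa(c))$ when $H$ ranges over circle graphs of bounded rank-width.
\end{corollary}

\end{document}
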